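\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremz}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\SVect}{\mathrm{SVect}}
\newcommand{\Ham}{\mathrm{Ham}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{H\"older rigidity of Lie pseudogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Eliashberg--Gromov theorem, a diffeomorphism which is a uniform limit of
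symplectomorphisms is symplectic. We ask how much of this is true for general Lie
pseudogroups. We prove that every flat Lie pseudogroup, of any order, is closed under
uniform limits of sequences that are bi-H\"older with an arbitrarily small exponent.
This covers integrable $G$-structures for every closed subgroup $G\subset GL_n(\R)$.
The same holds for all solvable transitive Lie pseudogroups, and every transitive Lie
pseudogroup is $C^1$-closed. The main tool is a nonlinear mollifier that never leaves the
pseudogroup. It is built from the multiplicativity of the Cartan form and the linearity
of the Spencer operator.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A Lie pseudogroup is defined by differential equations, so it is closed under limits
that control as many derivatives as the equations contain. Symplectic topology began
with the discovery that far less may suffice: a diffeomorphism which is a uniform limit
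of symplectomorphisms is symplectic \cite{El,PDR}. The question behind this paper is
whether such rigidity belongs to a few special geometries or to Lie pseudogroups as such.

Our starting point is the picture of Crainic, Salazar and Struchiner \cite{CSS}. There the
elements of a Lie pseudogroup are the solutions of a Pfaffian system on a Lie groupoid.
The system is multiplicative, and its infinitesimal counterpart is the Spencer operator.
A general Pfaffian system has no rigidity, since small spirals destroy it in every H\"older
class of exponent less than $1/2$. So any general theorem has to come from
multiplicativity. We show that multiplicativity can be turned into an estimate. The
pull-back of an infinitesimal symmetry by a rough solution is again killed by the Spencer
operator. Such pull-backs can therefore be averaged, and the flows of suitable averages
remove the oscillations of the solution one scale at a time.

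The results, stated precisely in Section \ref{sec:main}, are these.
\begin{itemize}
\item Theorem \ref{t1}: every flat Lie pseudogroup is H\"older closed, for every positive
exponent. There is no condition on the order, on the structure group, or on the way
its composition factors interact.
\item Theorem \ref{t2}: every transitive Lie pseudogroup is $C^1$-closed. Those built
from finite-dimensional groups, in particular the solvable ones, are H\"older closed.
\item Theorem \ref{t3}: the smoothing theorem on which both rest.
\end{itemize}

These results stop short of the full question in two ways. We need a uniform H\"older
bound, and we do not know whether it can always be dropped. For pseudogroups that are
neither flat nor built from finite-dimensional groups we obtain only $C^1$-closedness.
Also, we use the Eliashberg--Gromov theorem and do not reprove it.

Let us place this in the literature. Rigidity under uniform limits has been established
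one geometry at a time: for symplectic \cite{El,PDR}, contact \cite{MS,Mu} and Poisson
\cite{Jo} structures, and for parabolic and other Cartan geometries \cite{FM,Cartan}.
Those theorems need no H\"older bound, but they do not apply to a general structure of
infinite type. The weak continuity of nonlinear differential expressions works only for
large exponents, such as $\alpha>(n-1)/n$ for the Jacobian \cite{BN}. See \cite{Sch} for
H\"older solutions of general Pfaffian systems. Our analysis of a pseudogroup through
its primitive factors follows Cartan, Singer--Sternberg \cite{SS} and Guillemin \cite{Gu},
and in outline it resembles the solution of the flat integrability problem \cite{GS}.
The iteration over scales is modelled on Campanato's \cite{Ca}. The use of Lagrangian
tori in Lemma \ref{selector} goes back to Sikorav \cite{Si}, and that lemma is a relative
of the uniqueness of generating Hamiltonians \cite{Vi}.

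\section{Basic definitions and main results}\label{sec:main}

\subsection{Lie pseudogroups}

All maps are smooth. Let $\Pi^k(M)$ be the groupoid of $k$-jets of local diffeomorphisms
of a connected manifold $M$. A \textbf{Lie pseudogroup} $\Gamma$ is the set of all local
diffeomorphisms whose $k$-jets lie in a given closed embedded Lie subgroupoid
$\mathcal G\subset\Pi^k(M)$. These are the local bisections of $\mathcal G$ on which the
Cartan form vanishes. The sections of $\mathrm{Lie}(\mathcal G)\subset J^kTM$ killed by the
Spencer operator are the jets of the vector fields in a sheaf $\cL$. We call $\Gamma$
\textbf{transitive} if $\cL$ spans $TM$.

For a sheaf $\cI$ of vector fields, let $\Gamma(\cI)$ be the set of local diffeomorphisms
which near each point are time-one maps of time-dependent sections of $\cI$. Call $\cI$
\textbf{admissible} if it is a sheaf of vector spaces, is stable under integration of
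smooth families with respect to a parameter, and is preserved by $\Gamma(\cI)$. Then
$\Gamma(\cI)$ is a pseudogroup. The sheaf $\cL$ is admissible, it is preserved by $\Gamma$,
and $\Gamma(\cL)\subset\Gamma$.

\begin{definition}
$\Gamma$ is \textbf{H\"older closed} if the following holds for every $\alpha\in(0,1]$. Suppose
that $f_\nu\in\Gamma$ converge uniformly on an open set to a smooth embedding $F$, and that
\begin{equation}\label{holder}
C^{-1}d(x,x')^{1/\alpha}\le d(f_\nu(x),f_\nu(x'))\le C\,d(x,x')^\alpha
\end{equation}
locally, with $C$ independent of $\nu$. Then $F\in\Gamma$.
\end{definition}

\subsection{The flat case (Theorem \ref{t1})}

A Lie pseudogroup on $V=\R^n$ is \textbf{flat} if it contains the translations and is
normalized by the dilations $x\mapsto tx$, $t>0$.

\begin{theoremz}\label{t1}
Every flat Lie pseudogroup is H\"older closed. In particular, for every closed subgroup
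$G\subset GL_n(\R)$, the local diffeomorphisms with $Df\in G$ everywhere form a H\"older
closed pseudogroup.
\end{theoremz}

\subsection{Beyond the flat case (Theorem \ref{t2})}

\begin{definition}
A transitive Lie pseudogroup is \textbf{of gauge type} if there are $\Gamma$-invariant sheaves
of Lie algebras $\cL=\cI_0\supset\dots\supset\cI_p=0$ with the following property. Let
$\mathcal F_i$ be the foliation spanned by $\cI_i$. Then $\cI_{i-1}$ induces finite-dimensional
Lie algebras of germs on the fibres of the local fibration
$M/\mathcal F_i\to M/\mathcal F_{i-1}$.
\end{definition}

If $\cL$ is solvable, its derived series is such a chain, because a transitive abelian
Lie algebra of germs is finite-dimensional.

\begin{theoremz}\label{t2}
Every transitive Lie pseudogroup, whatever its order, contains every embedding which is a
$C^1$-limit of its elements. If it is of gauge type, it is H\"older closed.
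\end{theoremz}

\subsection{Smoothing (Theorem \ref{t3})}

Split the coordinates of $\R^n=V^1\oplus\dots\oplus V^p$ into groups $x^1,\dots,x^p$. A map $u$
is \textbf{triangular} if $u^i$ depends only on $x^1,\dots,x^i$. A frame $A_1,\dots,A_n$ near $0$
is \textbf{adapted} if $A_j(0)=e_j$, and $A_j$ takes values in $V^i\oplus\dots\oplus V^p$
whenever $e_j\in V^i$.

\begin{theoremz}\label{t3}
Let $\cI$ be an admissible sheaf on a ball $B$ around $0$. Let $A$ and $A'$ be adapted frames
with $A_j\in\cI$, and let $\alpha\in(0,1]$ and $N\geq2$. There are $\eps_0,C>0$ and a ball $B'$
around $0$ with the following property. If $u$ is a triangular embedding of $B$ with
$u^*A'_j\in\cI$ for all $j$, and
\[
\|u-\id\|_{C^{0,\alpha}}+\sum_i\|\partial u^i/\partial x^i-1\|_{C^0}\le\eps\le\eps_0,
\]
then there is $g\in\Gamma(\cI)$ with $\|u\circ g-\id\|_{C^N(B')}\le C\eps^{1/2}$. If $u$ depends
smoothly on $t\in[0,1]$, so does $g$.
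\end{theoremz}

No bound on the other derivatives of $u$ is assumed.

\section{Examples}

\subsection{Flat structures}

Theorem \ref{t1} is local, so it applies to maps between manifolds with atlases modelled
on a flat pseudogroup. This includes any family of tensor fields that have constant
coefficients in suitable common charts, for instance flat multisymplectic forms
\cite{dL}, and the higher order analogues. The next three examples show the
interactions between factors that the proof must handle.

\begin{example}\label{ex1}
The maps $(y,z)\mapsto\big(\phi(y),D\phi(y)(z+\zeta(y))\big)$ with $\det D\phi=1$ and
$\dv\zeta=0$ form a flat pseudogroup. Uniform convergence controls $D\phi$, but neither
$D^2\phi$ nor $D\zeta$.
\end{example}

\begin{example}\label{ex2}
So do the maps $(y,w,z)\mapsto(\phi(y),w+a,z+u(y,w))$ with
$\dv_wu=\log\det D\phi$. Here the Jacobian of $\phi$ is recorded only by a derivative of $u$.
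\end{example}

\begin{example}\label{ex3}
Let $\Omega=\omega+\sum dz_a\wedge dx_a$, with $\omega$ a constant symplectic form in $y$. Take the
maps $f=(x+a,\phi(x,y),z+H(x,y))$ for which $f^*\Omega-\Omega$ is a $2$-form in $x$ alone that
solves a given homogeneous linear system with constant coefficients.
\end{example}

\subsection{Without multiplicativity}

Consider the diffeomorphisms
\[
(t,p,q,z)\mapsto(t,\,p+a(t),\,q+b(t),\,z+c(t))\qquad\text{with } c'=ab'.
\]
They solve a translation invariant Pfaffian system, but they do not form a pseudogroup.
The choice $a=\nu^{-1/2}\cos\nu t$, $b=\nu^{-1/2}\sin\nu t$, $c(0)=0$ satisfies (\ref{holder}) with
$\alpha=1/2$. Its limit $a=b=0$, $c=t/2$ is not a solution.

\subsection{Theorem \ref{t3} $\Rightarrow$ Theorem \ref{t2}}

\begin{lemma}\label{finite}
Let embeddings $\phi_\nu$ of a ball converge uniformly to an embedding. Suppose that they
push a frame $A$ into a finite-dimensional space $P$ of vector fields, no nonzero element
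of which vanishes on an open set. Then $(\phi_\nu)$ is bounded in every $C^N$ norm on smaller
balls. The same holds if $A$ and a basis of $P$ vary in compact families of such data.
\end{lemma}

\begin{proof}
Suppose that $\phi_{\nu*}A_j$ is unbounded in $P$. Along a subsequence,
$t_\nu\phi_{\nu*}A_j\to\zeta\ne0$ with $t_\nu\to0$. The flow of $t_\nu\phi_{\nu*}A_j$ is the conjugate
by $\phi_\nu$ of the flow of $t_\nu A_j$, so it tends to the identity. This contradicts $\zeta\neq0$.
Hence $D\phi_\nu\,A_j=\zeta_{\nu,j}\circ\phi_\nu$ with $\zeta_{\nu,j}$ bounded in $P$, and all
derivatives are bounded by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $f_\nu\to F$, fix a point $m$, and put $u_\nu=F^{-1}f_\nu$. For the first assertion take
$p=1$. For the second take charts at $m$ and $F(m)$ adapted to the foliations
$\mathcal F_i$, so that $f_\nu$ and $F$ are triangular. In both cases $\cL$ contains an adapted
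frame $A$ near $m$. It also contains a frame near $F(m)$ whose pull-back $A'$ by $F$ is
adapted, and $u_\nu^*A_j'\in\cL$.

In the gauge case, the algebras induced by $\cI_{i-1}$ on the fibres have constant dimension
by transitivity. So finitely many sections of $\cI_{i-1}$ give bases for all nearby fibres,
with independent germs at each point. By Lemma \ref{finite} the maps induced by $f_\nu$
between these fibres are bounded in $C^2$. Interpolation gives
$\partial u^i_\nu/\partial x^i\to1$ uniformly and $u_\nu\to\id$ in $C^{0,\alpha/2}$.

In both cases Theorem \ref{t3} now gives $g_\nu\in\Gamma$ with $f_\nu g_\nu\to F$ in $C^k$ near $m$.
Since $\mathcal G$ is closed, $j^k_mF\in\mathcal G$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

\subsection{The idea}

If $u=\id+\xi$, then $u^*\partial_j=\partial_j-\partial_j\xi$ up to quadratic terms. So $\cI$ almost
contains the derivatives of $\xi$. The difference between $\xi$ and its mollification is an
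average of these derivatives, and we can almost realize it by a flow of $\cI$. The error is
under control only if $u$ is close to a translation at the scale in question. A H\"older
map is not close to a translation on small balls. A triangular one is close to a
translation on boxes that are much thinner in $x^1$ than in $x^2$, and so on. We smooth on
such boxes, starting from a size at which $u$ is already smooth.

\subsection{One scale}

Fix $N'\ge N+2$ and $\psi\in C_c^\infty(B_1)$ with integral $1$ and vanishing moments of orders
$1,\dots,N'$. Here $B_r$ is the ball of radius $r$ around $0$. In this section $\|\cdot\|$ is the
$C^{N,1/2}$ norm. For a tuple $E=(E_j)$ of vector fields put $E_h=\sum h_jE_j$. Let $\tau_h$ be the
time-one flow of $A_h$, and set
\[
S_\rho\xi=\int\psi(h)\,\tau_{\rho h}^*\xi\,dh,\qquad T_\rho E=\int\psi(h)\,\tau_{\rho h}^*E_h\,dh .
\]
Given $u$, define for $0\le\rho\le1$
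\begin{equation}\label{flow}
Z_\rho=-T_\rho(u^*A'),\qquad \partial_\rho g_\rho=Dg_\rho\,Z_\rho,\qquad g_0=\id .
\end{equation}
Thus $g_\rho^{-1}$ is the flow of $-Z_\rho$. If $A_j$ and $u^*A'_j$ lie in $\cI$, then $Z_\rho\in\cI$ and
$g_1\in\Gamma(\cI)$.

\begin{lemma}\label{onestep}
There are $C_1$ and $\eta_*$ such that the following holds for $\theta,\eta,\kappa\le\eta_*$. Suppose that
$A_j$ and $A'_j$ are within $\theta$ of $e_j$ in $C^{3N'}(B_9)$, that $u=\id+\xi$ with
$\|\xi\|_{B_8}\le\eta$, and that $\|T_\rho A'\|_{C^{N+1}(B_6)}\le\kappa\rho^N$. Then
\[
\|u\circ g_1-\id\|_{B_1}\le C_1\big(\|\xi\|_{C^0(B_8)}+\eta(\eta+\theta)+\kappa\big).
\]
\end{lemma}

\begin{proof}
The substitution $z=\tau_{\rho h}(x)$ shows that $S_\rho$ and $T_\rho$ have kernels supported in
$|z-x|\le2\rho$, with $x$-derivatives of order $j$ bounded by $C\rho^{-n-j}$. On a polynomial, the
moment conditions and Taylor's formula in $\rho h$ make $T_\rho$ of size $O(\rho^N)$ in $C^{N+1}$.
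Subtracting Taylor polynomials at the point considered, we get for $0\le j\le N+1$
\begin{equation}\label{kernel}
\|T_\rho E\|_{C^j}\le C\rho^{N-\frac12-j}\|E\|_{C^{N-1,1/2}},\qquad
\|DS_\rho\xi\|_{C^j}\le C\eta\rho^{-j}.
\end{equation}
Also $\|S_1\xi\|\le C\|\xi\|_{C^0}$.

Expanding $u^*A_j'=(1+D\xi)^{-1}A'_j\circ u$ gives
\[
u^*A'_j=A'_j-[A_j,\xi]+E_j,\qquad\|E_j\|_{C^{N-1,1/2}}\le C\eta(\eta+\theta).
\]
Since $\partial_\rho S_\rho\xi=T_\rho([A,\xi])$, this means
$Z_\rho=\partial_\rho S_\rho\xi-T_\rho E-T_\rho A'$. In particular
$\|Z_\rho\|_{C^j}\le C(\eta+\kappa)\rho^{N-\frac12-j}$ for $j\le N+1$.

Put $e_\rho=u\circ g_\rho-\id-S_\rho\xi$. Then $e_0=0$ and
\[
\partial_\rho e_\rho-De_\rho\,Z_\rho=s_\rho,\qquad s_\rho:=(DS_\rho\xi)Z_\rho-T_\rho E-T_\rho A' .
\]
Hence $e_1=\int_0^1s_\rho\circ G_\rho\,d\rho$, where $G_\rho=g_\rho^{-1}g_1$. By (\ref{kernel}),
$\|s_\rho\|_{C^j}\le C\sigma\rho^{N-\frac12-j}$ with $\sigma=\eta(\eta+\theta)+\kappa$.
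The map $G_\rho$ is a flow of $-Z_t$ over the interval $\rho\le t\le1$ only. So it maps $B_1$
into $B_2$, it is bounded in $C^N$, and it is $O(\rho^{-1/2})$ in $C^{N+1}$. Therefore
\[
\|s_\rho\circ G_\rho\|_{C^N}\le C\sigma\rho^{-1/2},\qquad
\|s_\rho\circ G_\rho\|_{C^{N+1}}\le C\sigma\rho^{-3/2}.
\]
As $\int_0^1\min(\rho^{-1/2},t\rho^{-3/2})\,d\rho\le4t^{1/2}$, we obtain $\|e_1\|_{B_1}\le C\sigma$.
Finally $u\circ g_1-\id=S_1\xi+e_1$.
\end{proof}

\subsection{All scales}

Choose integer weights with $n_p=1$ and $n_{i-1}\ge1+n_i/\alpha$. Let $\delta_r$ multiply $x^i$ by
$r^{n_i}$. Take $N'$ so large that $q:=N'-n_1\ge2Nn_1$. For a map $v$ and a point $m$ put
\[
\xi_{m,r}(v)(y)=\delta_r^{-1}\big(v(m+\delta_ry)-u(m)\big)-y .
\]
Here $u$ always denotes the original map. To estimate the $i$-th component of
$\xi_{m,r}(u)$, vary first $x^1,\dots,x^{i-1}$ and then $x^i$. The hypothesis on $u$ gives
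\begin{equation}\label{box}
\|\xi_{m,r}(u)\|_{C^0(B_8)}\le C\eps\qquad\text{for all small } r,
\end{equation}
where the bound on $r$ depends only on the domain. Moreover, $u$ is smooth and triangular.
So as $r\to0$, $\xi_{m,r}(u)$ tends in $C^{N+1}$, uniformly in $m$, to the linear map with
diagonal blocks $\partial u^i/\partial x^i(m)-1$.

A \emph{step at scale $r$} replaces $v$ by $v\circ g_1$. Here $g_1$ is given by (\ref{flow}) for $v$
and the frames $A_{\delta_re_j}$, $A'_{\delta_re_j}$. This does not involve a base point, and it
preserves the condition $v^*A'_j\in\cI$. To estimate it near $m$, use the chart $m+\delta_ry$ in
the source and the chart $u(m)+\delta_ry$ in the target.

Since the frames are adapted, in these charts they are within $\theta$ of $(e_j)$. The
number $\theta$ is as small as we like, provided $m$ lies in a small ball and $r$, $\eps$ are
small. In the original coordinates $T_\rho A'$ is
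\[
\int\psi(h)\,\tau_{\rho\delta_rh}^*\big(A'_{\delta_rh}(\,\cdot+u(m)-m)\big)\,dh=O((\rho r)^{N'})
\]
by the moment conditions. So in the charts we may take $\kappa=Cr^q$.

\begin{proof}[End of proof of Theorem \ref{t3}]
Let $R=\max(2,4C_1)$ and $r_j=R^{j-J}\eps^{1/q}$ for $0\le j\le J$. Put $u_0=u$, and obtain
$u_{j+1}$ from $u_j$ by a step at scale $r_{j+1}$. Let $U_0$ be a small ball around $0$, and
obtain $U_{j+1}$ by reducing the radius of $U_j$ by $10r_{j+1}$. The total reduction is at most
$20\eps^{1/q}$. Set
\[
\eta_j=\sup_{m\in U_j}\|\xi_{m,r_j}(u_j)\|_{B_1}.
\]
Choose $J$, depending on $u$, so large that $\eta_0\le C\eps$.

For $m\in U_{j+1}$, $y\in B_8$, $z\in B_1$ and $m'=m+\delta_{r_{j+1}}y$ we have the identity
\[
\xi_{m,r_{j+1}}(u_j)(y+\delta_R^{-1}z)=\xi_{m,r_{j+1}}(u)(y)+\delta_R^{-1}\xi_{m',r_j}(u_j)(z).
\]
By (\ref{box}), on $B_8$ the map $\xi_{m,r_{j+1}}(u_j)$ has $C^0$ norm at most $C\eps+\eta_j/R$. Its
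$C^{N,1/2}$ norm is at most $C_R(\eps+\eta_j)$. Lemma \ref{onestep} now gives
\[
\eta_{j+1}\le\tfrac14\eta_j+C_R'(\eps+\eta_j)(\eps+\eta_j+\theta)+C\eps .
\]
If $\theta$ and $\eps_0$ are small, induction yields $\eta_j\le C'\eps$ for all $j$, with $C'$
independent of $J$. Undoing the last rescaling,
\[
\|u_J-\id\|_{C^N(U_J)}\le C\eps\,r_J^{-Nn_1}\le C\eps^{1/2}.
\]
For a compact family of maps $u$ one $J$ works for all, and the construction is smooth in
the parameter.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{The idea, and a first reduction}

An element of a flat pseudogroup is triangular with respect to a composition series of
$V$. To apply Theorem \ref{t3} we need to control its derivative on the diagonal blocks.
This is automatic except for general, volume-preserving and symplectic blocks. Such a
block is either tied to a controlled one, as in Example \ref{ex1}, or it is so free that we
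can replace it by its limit. The replacement can disturb the other coordinates in just
two ways, those of Examples \ref{ex2} and \ref{ex3}.

A \textbf{flat algebra} is a Lie algebra $L$ of polynomial vector fields on $V$ which contains
the constant fields $V$ and is spanned by homogeneous fields. Ideals will be homogeneous
too. We write $L_j$ for the fields of degree $j+1$ and regard $\g=L_0$ as a subalgebra of
$\mathfrak{gl}(V)$. For an ideal $I$, let $\cI$ be the sheaf of vector fields all of whose Taylor
polynomials lie in $I$. It is admissible and is preserved by $\Gamma(\cL)$, as one sees from
the linear ODE satisfied by jets along a flow. The derivatives of the elements of
$\Gamma(\cI)$ lie in the connected group with Lie algebra $I_0$.

\begin{prop}\label{regular}
Let $L$ be a flat algebra, $L'$ the ideal generated by $V$, and $N\geq2$. Let
$\mathcal E\subset\Gamma(\cL)$ be a set of embeddings of a ball around $0$ satisfying (\ref{holder})
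with common constants. Let $F$ be a smooth embedding in the $C^0$-closure of $\mathcal E$.
There are $\eps_0,c,C>0$ and a ball $B'$ around $0$ such that, for $f\in\mathcal E$ with
$\|f-F\|_{C^0}\le\eps\le\eps_0$, there are $g,g'\in\Gamma(\cL')$ with
\[
\|g'fg-F\|_{C^N(B')}\le C\eps^c .
\]
If $f$ depends smoothly on $t\in[0,1]$, so do $g$ and $g'$.
\end{prop}

\begin{proof}[Proposition \ref{regular} implies Theorem \ref{t1}]
The sheaf $\cL$ of a flat pseudogroup $\Gamma$ is defined by a linear system with constant
coefficients. By dilation invariance the system can be taken homogeneous, so $\cL$ comes
from a flat algebra $L$. The normalizer $\hat L$ of $L$ among polynomial fields is a flat
algebra, and $\hat L'\subset L$. The normalizer $\hat G$ of $L$ in $GL(V)$ is algebraic, with Lie
algebra $\hat L_0$.

For $f\in\Gamma$ and any point $x$, the maps $t^{-1}(f(x+t\,\cdot)-f(x))$, $0<t\le1$, preserve $\cL$.
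They extend smoothly to $t=0$. Hence $Df(x)\in\hat G$, and this path is generated by
$\hat\cL$. Now let $f_\nu\to F$ on a ball around $0$. Since $\hat G$ has finitely many components,
after passing to a subsequence there is $a\in\hat G$ with $a^{-1}f_\nu\in\Gamma(\hat\cL)$ for all $\nu$.
Apply the proposition to $\hat L$. The maps $(ag'_\nu a^{-1})f_\nu g_\nu$ lie in $\Gamma$ and converge
to $F$ in $C^k$ near $0$. So $j^k_0F\in\mathcal G$, and the same holds at every point.
\end{proof}

We prove the proposition by induction on $\dim V$, and we may assume $F(0)=0$. The
letters $c,C$ denote positive constants independent of $f$, and neighbourhoods of $0$ are
shrunk independently of $f$. Write $a\approx b$ if $\|a-b\|_{C^{0,c}}\le C\eps^c$. For embeddings
we require this of the inverses too. By interpolation $f\approx F$, and the relation is
stable under composition. Every construction below is given by formulas that are smooth
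in a parameter $t$.

We use three known results.
\begin{itemize}
\item[(EG)] A smooth embedding of a ball in $\R^{2m}$ which is a uniform limit of symplectic
embeddings is symplectic (\cite{El,PDR}; see \cite[\S2.2]{HZ}).
\item[(G)] A closed embedded exact Lagrangian submanifold of the cotangent bundle of a
closed manifold meets the zero section \cite[\S2.3]{Gr}.
\item[(C)] Let $P$ be an infinite-dimensional flat algebra on a real space $Y$, with $P_0$
irreducible. Then either $P_0$ commutes with a complex structure, or $P$ is one of
\[
\Vect,\quad\SVect,\quad\SVect+\R E,\quad\Ham,\quad\Ham+\R E .
\]
These are all polynomial fields, the divergence-free ones and the Hamiltonian ones, and
$E$ is the Euler field \cite{SS,KN}.
\end{itemize}

\subsection{Blocks}

Fix a composition series $V=V_0\supset\dots\supset V_p=0$ of the $\g$-module $V$. The elements of
$\mathcal E$ are triangular for it, and hence so is $F$. On each \emph{block} $V_{i-1}/V_i$ the
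algebra $L$ induces a flat algebra $P$ with $P_0$ irreducible. Likewise $f$ induces
\emph{fibre maps} $\phi\in\Gamma(\mathcal P)$, which depend on a point of $V/V_{i-1}$.

Call a block \emph{controlled} if its fibre maps are uniformly bounded in some $C^{1,c}$.
By interpolation, the diagonal block of $Df$ is then $\approx$ that of $DF$. Blocks with
$\dim P<\infty$ are controlled for small $\eps$, by Lemma \ref{finite}. Blocks with an invariant
complex structure are controlled by the Cauchy estimates.

The remaining blocks will be called \emph{real}. By (C), a real block of dimension $m$ has
one of three types:
\begin{itemize}
\item type W, if $P=\Vect$;
\item type S, if $m\ge3$ and $P=\SVect$ or $\SVect+\R E$;
\item type H, if $P=\Ham$ or $\Ham+\R E$.
\end{itemize}
Fix a Levi factor of $\g$. If $m\ge2$, exactly one of its simple ideals $\s$ acts nontrivially
on the block. The block is \emph{tied} if $\s$ acts nontrivially on some other block. All
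other real blocks, including those with $m=1$, are \emph{free}.

\begin{lemma}\label{tied}
Tied blocks are controlled.
\end{lemma}

\begin{proof}
The ideal $\s$ cannot act nontrivially on two real blocks $i<j$. Indeed, by (C) for block $j$,
some element $[v,T]$ with $v\in V_{j-1}$, $T\in L_1$ has a nonzero $\s$-component modulo the
radical of $\g$. It therefore acts nontrivially on block $i$. But
$[v,T](x)=[x,T](v)\in V_{j-1}$ for all $x$, so it acts as zero there.

So a tied block shares $\s$ with a block already known to be controlled. The automorphism
of $\s$ induced by $Df$ can be read on either block. It determines $D\phi$ up to a scalar.
Hence $D\phi=\lambda a$ with $\lambda>0$ and $\det a=1$, where $a$ and $a^{-1}$ are bounded in $C^{0,c}$.

For a segment $\sigma=[y,y']$ let $\lambda_\sigma$ be the mean of $\lambda$ on $\sigma$. In a ball of radius $r$
around $y_0$,
\[
\phi(y')-\phi(y)=\lambda_\sigma\,a(y_0)\big(y'-y+O(r^c)|y'-y|\big).
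\]
Sum this over the sides of a triangle with sides and heights comparable to $r$, which
exists because $m\geq2$. The three means then agree up to a factor $1+O(r^c)$. Any two
segments of length comparable to $r$ in the ball are joined by a bounded chain of such
triangles. Shrinking segments dyadically to points shows that $\log\lambda$ has bounded
$C^{0,c}$ seminorm. The displayed formula for one segment of fixed small length, together
with $f\approx F$, bounds $\lambda$ itself.
\end{proof}

\subsection{The structure of a free block}

Fix a free block $V_{i-1}/V_i$ of dimension $m$. We construct a splitting $V=X\oplus Y\oplus W$
and an ideal $I\subset L'$ of $V_{i-1}$-valued fields.

If $m\ge2$, put $Y=\s V$ and $U=V^{\s}$, so that $V=Y\oplus U$. The components $U\to Y$ of the
elements of $\g$ form a space $X^*\otimes Y$ with $X^*\subset U^*$. Let $W\subset U$ be the
annihilator of $X^*$, and let $X$ be a complement of $W$ in $U$. Decomposing $\g$ under $\s$
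shows that $W$ and $Y\oplus W$ are invariant. Let $I$ be the ideal generated by $Y$.

If $m=1$, some $[v,T]$ with $v\in V_{i-1}$, $T\in L_1$ acts on $V/V_i$ as a projection onto the
block. Use this projection in place of $\s$ to define $X^*$ and an invariant subspace
$W/V_i$ in the same way. Let $V'\subset V_{i-1}$ be minimal among the invariant subspaces not
contained in $V_i$, and let $I$ be the ideal it generates. Take for $Y$ any line in $V'$ outside
$V_i$, and for $X$ any complement of $Y\oplus W$. By minimality, $Y$ generates $I$.

In both cases we can write
\[
f(x,y,w)=(\bar f(x),\phi(x,y),\gamma(x,y,w)),
\]
and the $\phi(x,\cdot)$ are the fibre maps of the block. For type W, say that the
\emph{Jacobian is visible} if every $e\in I_0$ with $e|_W=0$ has trace zero on the block.

Let $\mathfrak v$ be the space of polynomial fields $v(x,w)\partial_w$. For a symplectic form
$\omega$ on $Y$, define $\xi_h$ by $i_{\xi_h}\omega=d_yh$.

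\begin{lemma}\label{lifts}
\begin{itemize}
\item[(H)] For type H there are linear coordinates $x_a$ on $X$, a subspace $W^\flat\subset W$, and
vectors $Z_1,\dots,Z_d\in W$ independent modulo $W^\flat$, such that $I$ contains all the fields
\[
\xi_h+\sum_{a\le d}\frac{\partial h}{\partial x_a}Z_a,\qquad h\in\R[X\oplus Y].
\]
Every element of $I$ is such a field plus a $W^\flat$-valued one.
\item[(S)] For type S, $I\supset\SVect(Y)\otimes\R[X]$.
\item[(W)] For type W, assume that $m\ge2$ or that the Jacobian is not visible. Then, for a
suitable choice of $X$ and $Y$, there is a linear $Z\in\mathfrak v$ such that $I$ contains
$\zeta+(\dv_y\zeta)Z$ for all $\zeta\in\Vect(Y)\otimes\R[X]$. If the Jacobian is not visible, one
can take $Z=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Each listed space is spanned by its brackets with $Y$. So it suffices to show that it lies
in $L$. For $m\ge2$ let $L^*$ be the sum of the nontrivial $\s$-isotypic components of $L$. Then
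$L^*+[L^*,L^*]$ is an ideal containing $Y$, and hence it contains $I$.

\emph{Type H.} For $k\ge1$ let $Q_k$ be the set of $(\psi,v)\in\R[X]\oplus\mathfrak v$ such that
$\psi\xi_p+pv\in L$ for all $p\in S^kY^*$. These fields span $L^*$. With $\{p,p'\}=\xi_p(p')$,
\[
[\psi\xi_p+pv,\ \psi'\xi_{p'}+p'v']
=\psi\psi'\xi_{\{p,p'\}}+\{p,p'\}(\psi v'+\psi'v)+pp'[v,v'] .
\]
Give $\R[X]\oplus\mathfrak v$ the product $(\psi\psi',\psi v'+\psi'v)$. Isotypic projection gives
$Q_kQ_l\subset Q_{k+l-2}$ for $k+l\ge3$. We have $1\in Q_1$. Also $1\in Q_3$, because a quadratic
field has no term $pv$ with $p$ cubic. So all the $Q_k$ equal one ring $Q$.

By the definition of $X$, the ring $Q$ contains elements $(x_a,Z_a)$ with $Z_a$ constant. Hence it
contains $(\psi,\sum\partial_a\psi\,Z_a)$ for every $\psi$. It is spanned by these and by
$R=Q\cap\mathfrak v$. The space $R$ is translation invariant, so its fields take values in the
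space $W^\flat$ of its constant fields. We may change the $Z_a$ modulo $W^\flat$ and change the
coordinates $x_a$ linearly. So we can make $Z_1,\dots,Z_d$ independent modulo $W^\flat$ and the
others zero. Fields with $h$ independent of $y$ arise as brackets with $Y$. The bracket
formula shows that $L^*+[L^*,L^*]$ has the stated form.

\emph{Type S, and type W with $m\ge3$.} The divergence-free fields of degree $k$ form an
irreducible $\s$-module, not isomorphic to any $S^jY^*$. So the corresponding isotypic
component of $L$ is this module tensored with some $Q_k\subset\R[X]$. We have $1\in Q_k$,
$x_a\in Q_0$ and $Q_kQ_l\subset Q_{k+l-1}$ for $k+l\ge1$. Hence $\SVect(Y)\otimes\R[X]\subset L$.

\emph{Type W with $m\ge2$.} Put $R=\{v\in\mathfrak v:y_1v\in L\}$. If $m=2$, the construction of $Q$
above still applies and puts the fields listed in (H) into $L$. Take a quadratic element of
$L$ inducing $y_1E$ on the block, and project it to its isotypic component. If $m=2$, subtract
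a field from (H). We get $y_1E+(m+1)y_1Z\in L$ with $Z\in\mathfrak v$ linear. The map
$\zeta\mapsto\tilde\zeta=\zeta+(\dv_y\zeta)Z$ preserves brackets, and $\SVect(Y)$ and $y_1E$ generate
$\Vect(Y)$. So $\tilde\zeta\in L$ for $\zeta\in\Vect(Y)$.

If $m=2$, bracket $\tilde\zeta$ for $\zeta=y_1\partial_1$ and $\zeta=y_1^2\partial_1$ with $x_a\xi_{y_1}+y_1Z_a$. This
shows that $Z_a+[Z,Z_a]$ and $Z_a+2[Z,Z_a]$ lie in $R$. So $Z_a\in R$, and we can take $Z_a=0$.
Thus $\SVect(Y)\otimes\R[X]\subset L$ for all $m\ge2$. Brackets with this algebra show that
$\tilde\zeta\in L$ for all $\zeta\in\Vect(Y)\otimes\R[X]$, and that $R$ is an $\R[X]$-module.

Now $L^*$ is spanned by fields $\tilde\zeta$ and fields $pv$ with $v\in R$, $p(0)=0$. So the
$\s$-invariant elements of $I$ lie in
\begin{equation}\label{invariant}
\R[X](E+mZ)+R .
\end{equation}
Suppose that the Jacobian is not visible, and let $e\in I_0$ witness this. Its invariant part
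is also a witness. By (\ref{invariant}), $Z+v$ vanishes on $W$ for some linear $v\in R$. So
$Z+v=\sum x_av_a$ with $v_a=[\partial_{x_a},Z+v]$. These $v_a$ lie in $R$, as we see by differentiating
$y_1E+(m+1)y_1Z$ and $y_1v$. Hence $Z\in R$, and we can take $Z=0$.

\emph{Type W with $m=1$ and the Jacobian not visible.} Take $e\in I_0$ with $e|_W=0$ and $e=1$ on
the block. Choose $Y=e(V')$, and choose $X$ in the generalized kernel of $e$. The semisimple
part of $e$ is $E=y\partial_y$, so $E$ grades $L$ and $I$. Let $L^*$ be the sum of the nonzero weight
spaces; again $I\subset L^*+[L^*,L^*]$. Taking homogeneous components gives $x_a\partial_y\in L$ and
$T=y^2\partial_y+2yZ\in L$, with $Z\in\mathfrak v$ linear. Brackets then give
$\psi\partial_y,\ \psi(E+Z),\ \psi T\in L$ for all $\psi\in\R[X]$.

Let $R=\{v\in\mathfrak v:yv\in L\}$. For $v\in R$,
\[
[\psi(E+Z),yv]=\psi y(v+[Z,v]),\qquad[\partial_y,[\psi T,yv]]=2\psi y(v+2[Z,v]).
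\]
So $R$ is an $\R[X]$-module. The weight zero part of $[L^*,L^*]$ comes from the weights $\pm1$,
and it lies in (\ref{invariant}). As before we conclude that $Z\in R$. Thus $L$ contains
$\mathfrak{sl}_2=\langle\partial_y,y\partial_y,y^2\partial_y\rangle$. Its Casimir operator vanishes on the $X$-
and $W$-components of a field and is a nonzero scalar on the $Y$-component. So $L$ contains the
$Y$-components of its elements. Therefore it contains $\Vect(Y)$, and then
$\Vect(Y)\otimes\R[X]$.
\end{proof}

\subsection{The Jacobian}

Let $J=\det D_y\phi$, and let $\Phi$ and $J_\Phi$ be the corresponding objects for $F$. The next
lemma is where the induction on $\dim V$ is used.

\begin{lemma}\label{jacobian}
If the block has type H or S, or type W with visible Jacobian, then $J\approx J_\Phi$.
\end{lemma}

\begin{proof}
We first show that $\log J(x,y)-\log J(x,0)$ is bounded in $C^{0,c}$. For types H and S it
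vanishes, so assume that the Jacobian is visible. Then the trace on the block defines a
character $\chi$ of the Lie algebra $\mathfrak r=\{e|_W:e\in I_0\}$. Let $K$ be the flat algebra of
fields $\zeta$ on $W$ with $D\zeta\in\mathfrak r$ and $\chi(D\zeta)$ constant. The fields with $\chi(D\zeta)=0$
form an ideal containing $[K,K]$ and $K'$.

For a path $\gamma_t$ starting at the identity and generated by $\zeta_t\in\mathcal K$, put
$\mu=\int_0^1\chi(D\zeta_t)\,dt$. This number is additive under pointwise composition of paths.

\emph{Claim.} If the $\gamma_t$ satisfy fixed bounds (\ref{holder}) on a fixed ball and are
$\delta$-close to the identity, with $\delta$ small, then $|\mu|\le C\delta^c$.

Apply Proposition \ref{regular} to $K$ with $F=\id$, which is allowed since $\dim W<\dim V$. The
matrices $a_t=D(g'_t\gamma_tg_t)(0)$ stay within $C\delta^c$ of $1$. The derivatives of $g_t$ and $g'_t$
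lie in the connected group of $\ker\chi$. For $v\in W$, the matrix
$\partial_v(D\gamma_t)(D\gamma_t)^{-1}$ is a value of $D(\gamma_{t*}v)$, so it lies in $\ker\chi$. Hence
$\dot a_ta_t^{-1}\in\mathfrak r$ and $\chi(\dot a_ta_t^{-1})=\chi(D\zeta_t)$. As the path $a_t$ stays near
$1$, we get $\mu=\chi(\log(a_1a_0^{-1}))$. This proves the claim.

Write $\gamma_{x,y}=\gamma(x,y,\cdot)$. For $v\in Y$ the field $f_*v$ lies in $\cI$. Its $W$-component
generates the variation of $\gamma_{x,y}$ in the direction $v$, and its $Y$-component has
divergence $\partial_v\log J$. So for a segment $y_t$, the path $\gamma_{x,y_t}\gamma_{x,y_0}^{-1}$ is
generated by $\mathcal K$ and has
\[
\mu=\log J(x,y_1)-\log J(x,y_0).
\]
This path is $C|y_1-y_0|^c$-close to the identity. The quotient of the paths
$\gamma_{x,ty}\gamma_{x,0}^{-1}$ and $\gamma_{x',ty}\gamma_{x',0}^{-1}$ is $C|x-x'|^c$-close to the identity.
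The claim, applied to both, gives the H\"older bound.

For a bump function $\vartheta$ on $Y$ we have
\[
\int J(x,y)\,\vartheta(\phi(x,y))\,dy=\int\vartheta=\int J_\Phi(x,y)\,\vartheta(\Phi(x,y))\,dy .
\]
With a fixed $\vartheta$ this expresses $J(x,0)$ through H\"older bounded quantities, so $J$ is
bounded in $C^{0,c}$. We also have $\|\phi-\Phi\|_{C^0}\le\delta:=C\eps^c$. Taking $\vartheta$ of width
$\delta^{1/2}$ gives $|J-J_\Phi|\le C\delta^{c}$.
\end{proof}

\subsection{Symplectic blocks}

On $X\times Y\times\R^d$ consider the form $\Omega=\omega+\sum_{a\le d}dz_a\wedge dx_a$. It is symplectic on
each \emph{leaf}, where the $x_a$ with $a>d$ are constant. Let $\varphi(x,\cdot)$ be a family of
symplectic embeddings of a ball, and let $d\lambda=\omega$. Choose $S$ with
$\varphi^*\lambda-\lambda=d_yS$ for each fixed $x$. Along the leaves, define $H$ by
\begin{equation}\label{generating}
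\sum_{a\le d}H_a\,dx_a+\varphi^*\lambda=\lambda+dS .
\end{equation}
Then the \emph{extension} $(x,y,z)\mapsto(x,\varphi,z+H)$ preserves $\Omega$ on the leaves. The form
$H=\sum H_adx_a$ is unique up to the leafwise differential of a function of $x$. We need to
know that this function can be chosen well.

\begin{lemma}\label{selector}
Suppose that $H(x,y)=\beta(x)+K(x,y)$, and that $\varphi-y$ and $K$ have $C^{0,c}$ norm at most
$\delta$, with $\delta$ small. Then on a smaller ball there is a smooth $\beta'$ with $d\beta'=d\beta$
along the leaves and $\|\beta'\|_{C^{0,c/2}}\le C\delta$.
\end{lemma}

\begin{proof}
We first show that for every loop $\sigma$ of length $\ell$ in a leaf of $X$,
\begin{equation}\label{loop}
\Big|\oint_\sigma\beta\Big|\le\ell\,\|K\|_{C^0}.
\end{equation}
Here we only use that $\varphi$ is $C^0$-close to the identity. Fix a small product torus
$T\subset Y$. Action-angle coordinates identify a neighbourhood of $T$ with a neighbourhood of the
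zero section in $T^*T$. Parametrize $\sigma$ by arc length and embed $\R/\ell\mathbb Z\times T$ into its
own cotangent bundle by
\[
(t,y)\mapsto\big(t,\ K(\sigma(t),y)\cdot\dot\sigma(t),\ \varphi(\sigma(t),y)\big).
\]
By (\ref{generating}) the image is Lagrangian, and it is homotopic to the zero section. The
Liouville form has period $-\oint_\sigma\beta$ on the $t$-circle. Indeed, it differs from
$K\cdot\dot\sigma\,dt+\varphi^*\lambda$ by the pull-back of a closed form near $T$, and the loop
$\varphi(\sigma(t),y)$ is contractible there. Translating by a constant covector makes the
Lagrangian exact. By (G) it then meets the zero section. At such a point
$K\cdot\dot\sigma=-\ell^{-1}\oint_\sigma\beta$, which proves (\ref{loop}).

For $\tau\in X$, replace $x$ by $x+\tau$ in $\varphi$ and $H$, and compose the resulting extension with
the inverse of the original one. Then (\ref{loop}) gives
\[
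\Big|\oint_\sigma\big(\beta(\cdot+\tau)-\beta\big)\Big|\le\ell\,\delta|\tau|^c .
\]
Let $\Theta=d\beta$ along the leaves. Let $M_\rho$ be convolution along the leaves with an even
bump function $\psi$ at scale $\rho$. Apply Stokes' theorem to the level curves of the kernel in
the coordinate planes, and use the coarea formula. We obtain
\[
|M_\rho\Theta|\le C\delta/\rho,\qquad|M_\rho(\Theta(\cdot+\tau)-\Theta)|\le C\delta|\tau|^c/\rho .
\]
By Cartan's formula and the evenness of $\psi$, we have $\partial_\rho M_\rho^2\Theta=2\,db_\rho$ with
\[
b_\rho=\int\psi(h)\,i_hM_\rho\big(\Theta(\cdot+\rho h)-\Theta\big)\,dh .
\]
The estimates above give $|b_\rho|\le C\delta\rho^{c-1}$ and
$|b_\rho(\cdot+\tau)-b_\rho|\le C\delta\min(\rho,|\tau|)^c/\rho$. Fix a small $\rho_0$. Take for $\beta'$ the radial
primitive of $M_{\rho_0}^2\Theta$ minus $2\int_0^{\rho_0}b_\rho\,d\rho$.
\end{proof}

\subsection{Replacing a free block by its limit}

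\begin{lemma}\label{replace}
For a free block there is $g'\in\Gamma(\cI)$ such that $g'f\approx F$ and the block is controlled
for $g'f$.
\end{lemma}

\begin{proof}
If $m=1$ and the Jacobian is visible, take $g'=\id$ and use Lemma \ref{jacobian}. Otherwise put
$s(x)=J^{1/m}$ for types H and S, and $s=1$ for type W. Define $\varphi$ by
\[
\phi(x,y)=\varphi(\bar f(x),s(x)y),
\]
and define $\varphi_F$ from $F$ in the same way. By Lemma \ref{jacobian}, $\varphi\approx\varphi_F$. The maps
$\varphi(x,\cdot)$ are symplectic, volume-preserving or orientation-preserving, according to the
type. So are the maps $\varphi_F(x,\cdot)$; for type H this is (EG).

Define a lift $\tilde\varphi(x,y,w)=(x,\varphi(x,y),w')$ as follows.
\begin{itemize}
\item For type S, $w'=w$.
\item For type W, $w'$ is obtained from $(x,w)$ by the flow of $Z$ for time $\log\det D_y\varphi$.
\item For type H, $w'=w+\sum H_aZ_a$, with $H$ as in (\ref{generating}).
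\end{itemize}
Near any point the family $\varphi$ can be deformed to the identity through families of the
same kind: rescale in $y$, contract in $x$, and use that the affine group in question is
connected. The lifts of this deformation are generated by the fields of Lemma \ref{lifts}.
So $\tilde\varphi\in\Gamma(\cI)$, and likewise $\tilde\varphi_F\in\Gamma(\cI)$.

Put $g'=\tilde\varphi_F\tilde\varphi^{-1}$. The $Y$-component of $g'f$ is $\varphi_F(\bar f(x),s(x)y)$, so the block
is controlled. It remains to arrange that $\tilde\varphi\approx\tilde\varphi_F$. For type S this is clear.
For type W it holds because either $Z=0$ or Lemma \ref{jacobian} applies.

For type H, write $f_0=\tilde\varphi^{-1}f=(\bar f(x),s(x)y,\gamma_0)$. For $\zeta\in\s$, the field
$f_{0*}\zeta-\zeta$ lies in $\cI$. Its $Y$-component is zero and its $W$-component is
$\zeta(\gamma_0)\circ f_0^{-1}$. By Lemma \ref{lifts}, modulo $W^\flat$ this depends only on $x$, and it
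vanishes at $y=0$. So $\gamma_0$ is independent of $y$ modulo $W^\flat$. With
$\hat H(x,y)=H(x,y)-H(x,0)$ we get
\[
\sum_a\hat H_a(\bar f(x),s(x)y)\,Z_a\equiv\gamma(x,y,0)-\gamma(x,0,0)\pmod{W^\flat}.
\]
Hence $\hat H\approx H^*$, where $H^*$ is smooth and determined by $F$.

Fix $a\le d$ and the other coordinates of $x$. The maps
$(x_a,z_a,y)\mapsto(x_a,z_a+\hat H_a,\varphi)$ are symplectic. By (EG), so is their limit
$(x_a,z_a+H^*_a,\varphi_F)$. This condition determines $d_yH_a^*$, so $H^*=\hat H_F$, where $H_F$ belongs
to $\varphi_F$.

Now compose the extension of $\varphi$ with the inverse of the extension of $\varphi_F$. The result
is the extension of a family $\approx y$. Its form is $\beta+K$, with $\beta=H(\cdot,0)-H_F(\cdot,0)$ and
$K\approx0$. Let $\beta'$ be given by Lemma \ref{selector}, and replace $H$ by $H+\beta'-\beta$. Then
$H\approx H_F$, and so $\tilde\varphi\approx\tilde\varphi_F$.
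\end{proof}

\begin{proof}[End of proof of Proposition \ref{regular}]
Apply Lemma \ref{replace} to the free blocks, in order of increasing $i$. The correction for
block $i$ induces the identity on $V/V_{i-1}$, so it does not change the earlier blocks. We
obtain $g'\in\Gamma(\cL')$ such that $f'=g'f\approx F$ and all free blocks of $f'$ are controlled.
The other blocks of $f'$ are controlled by Lemma \ref{finite}, the Cauchy estimates and
Lemma \ref{tied}.

Hence $u=F^{-1}f'$ satisfies the estimate required in Theorem \ref{t3}, with exponent $c$ and
with $C\eps^c$ in place of $\eps$. Take $A_j=e_j$ and $A'_j=F^*(DF(0)e_j)$. These frames are
adapted, and $u^*A_j'=f'^*(DF(0)e_j)\in\cL'$. Theorem \ref{t3}, applied to the sheaf $\cL'$, gives
$g\in\Gamma(\cL')$ with $\|f'g-F\|_{C^N(B')}\le C\eps^c$.
\end{proof}

\end{document}
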